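\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\I{{\mathbb I}_2}
\def\tr{{\rm tr}\,}
\def\bx{{\mathbf x}}
\def\bz{{\mathbf z}}
\def\rd{{\mathrm d}}
\def\ri{{\mathrm i}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\up{{\uparrow}}
\def\dn{{\downarrow}}

\begin{document}

\title{A short proof of mixed state $N$-representability for non-collinear spin densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gontier characterized the $2\times2$ spin density matrices $R$ of mixed $N$-electron states with finite kinetic energy in two ways: by the condition $\sqrt R\in H^1$, and by explicit conditions on the entries of $R$. We give a short proof of both characterizations. Necessity follows from viewing $R$ as a Gram matrix, and sufficiency from using the two columns of $\sqrt R$ as orbitals. The argument needs no natural orbitals, no cut-off functions and no separate study of matrices with zero determinant.
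\end{abstract}
\maketitle

Density functional theory \cite{HK} replaces the wave function of $N$ electrons by their density. In the version that von Barth and Hedin \cite{BH} designed for magnetic systems, this density is a field of Hermitian $2\times 2$ matrices. The constrained search of Levy \cite{Levy} and Lieb \cite{Lieb} then runs over the fields that come from an $N$-electron state, and one has to know which fields these are. For mixed states the answer was found by Gontier \cite{G13}. It is the starting point of later work on pure states \cite{G16} and on gradient approximations \cite{Csirik}, where it is quoted from \cite{G13}. The purpose of this letter is to give a simpler proof of it.

We first fix the setting. Let $\cW_N$ be the set of normalized antisymmetric functions in $H^1((\R^3\times\{\up,\dn\})^N)$. A mixed state is a finite or countable sum
\[
\Gamma=\sum_n p_n|\Psi_n\rangle\langle\Psi_n|,\quad \Psi_n\in\cW_N,\quad p_n\ge0,
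\]
with $\sum p_n=1$ and with finite kinetic energy, that is $\sum p_n\|\nabla\Psi_n\|_{L^2}^2<\infty$. Its spin density matrix $R_\Gamma$ has the entries
\[
\rho^{\alpha\beta}(\bx):=N\sum_n p_n\int\Psi_n(\bx,\alpha,\bz)\,\overline{\Psi_n(\bx,\beta,\bz)}\,\rd\bz ,
\]
where $\alpha,\beta\in\{\up,\dn\}$ and $\bz$ collects the positions and spins of the other $N-1$ electrons. The problem is to describe the set $\cJ_N$ of all the fields $R_\Gamma$.

If only the total density $\rho$ is prescribed, the solution goes back to Gilbert \cite{Gilbert}, Harriman \cite{Harriman} and Lieb \cite{Lieb}: one needs exactly $\rho\ge0$, $\int\rho=N$ and $\sqrt\rho\in H^1(\R^3)$. A representing state is obtained by multiplying $\sqrt\rho$ by $N$ suitable phases. We shall see that the same construction works with spin, once it is applied to each column of the matrix square root.

For a measurable field $R\ge 0$ of Hermitian matrices, we write
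\[
R=\begin{pmatrix}\rho^\up&\sigma\\ \overline\sigma&\rho^\dn\end{pmatrix},\quad \rho:=\tr R,\quad \delta:=\sqrt{\det R},
\]
and $\sqrt R$ denotes the non-negative square root.

\begin{theorem}[Gontier \cite{G13}]
Let $N\ge1$.

\noindent 1) The set $\cJ_N$ is equal to
\begin{align}\label{CN}
\cC_N:=\Big\{&R\in L^1(\R^3,\C^{2\times2}):\ R=R^*\ge0,\nonumber\\
&\int_{\R^3}\rho=N,\ \ \sqrt R\in H^1(\R^3,\C^{2\times2})\Big\}.
\end{align}

\noindent 2) It is also equal to the set $\cD_N$ of Hermitian fields $R$ such that
\begin{equation}\label{DN}
\left\{\begin{aligned}
&\rho^\up,\rho^\dn\ge0,\quad \rho^\up\rho^\dn\ge|\sigma|^2,\quad \int_{\R^3}\rho=N,\\
&\sqrt{\rho^\up},\sqrt{\rho^\dn}\in H^1(\R^3),\quad \sigma,\delta\in W^{1,3/2}(\R^3),\\
&|\nabla\sigma|^2/\rho\in L^1(\R^3),\quad |\nabla\delta|^2/\rho\in L^1(\R^3).
\end{aligned}\right.
\end{equation}
\end{theorem}

The gradient of a Sobolev function vanishes almost everywhere on the zero set of that function \cite[Theorem~6.19]{LL}. Hence $\nabla\sigma$ and $\nabla\delta$ vanish almost everywhere on $\{\rho=0\}$, and the quotients in (\ref{DN}) are read as $0$ there.

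The longest part of the proof in \cite{G13} is the construction of a state. There, $R$ is split into two matrices of rank at most one, whose own square roots must be shown to lie in $H^1$. An orbital is then recovered from the entries of each piece, by a quotient such as $\sigma/\sqrt{\rho^\dn}$. This quotient is only controlled where $\rho^\up/\rho^\dn$ is bounded, so each piece has to be cut in two again and the conditions (\ref{DN}) checked for the new pieces. Our main observation is that there is nothing to recover. The two pieces are $u_1u_1^*$ and $u_2u_2^*$, where $u_1$ and $u_2$ are the columns of $\sqrt R$, and these columns are in $H^1$ by hypothesis.

There are two further savings. Since $\delta$ is the norm of a wedge product, necessity reduces to the product rule, and Coleman's expansion \cite{Coleman} in natural orbitals is not needed. Also, the three inclusions we prove form a cycle, so $\cC_N\subset\cD_N$ requires no argument of its own.

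The proof gives the following supplement, whose second assertion is the corollary of \cite{G13}.

\begin{corollary}
Every $R\in\cJ_N$ is represented by a mixture of at most two Slater determinants. Its eigenvalues $\rho^\pm$ satisfy $\sqrt{\rho^\pm}\in H^1(\R^3)$.
\end{corollary}

One determinant is not always enough: for $N=1$ a pure state has $\det R\equiv0$, whereas $\cC_1$ contains fields of the form $\rho\,\I/2$. We refer to \cite{G16} for pure states with $N\ge2$.

\begin{proof}[Proof of Theorem 1]
~\\
\indent We show that $\cJ_N\subset\cD_N\subset\cC_N\subset\cJ_N$. We denote by $|\cdot|$ the norm of any Hilbert space, with the Hilbert--Schmidt norm for matrices, and we set $|\nabla w|^2:=\sum_j|\partial_jw|^2$. We use three textbook rules for Sobolev functions with values in a separable Hilbert space.

(a) If $a,b\in H^1$ and $B$ is a real-bilinear map with $|B(\xi,\eta)|\le|\xi||\eta|$, then $B(a,b)\in W^{1,1}$ and $|\nabla B(a,b)|\le|\nabla a||b|+|a||\nabla b|$.

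(b) If $w\in W^{1,1}_{\rm loc}$ takes values in a closed convex set $Q$, and $F$ is $C^1$ near $Q$ with $DF$ bounded on $Q$, then $F(w)\in W^{1,1}_{\rm loc}$ and $\nabla F(w)=DF(w)\nabla w$.

(c) If $w\in W^{1,1}_{\rm loc}$, then $|w|\in W^{1,1}_{\rm loc}$ and $\big|\nabla|w|\big|\le|\nabla w|$.

\noindent As for scalar functions \cite[Chapter~6]{LL}, (a) and (b) follow from the smooth case by mollification, and (c) follows from (b) with $F(w)=(|w|^2+\varepsilon)^{1/2}$ and dominated convergence as $\varepsilon\to0$.

\medskip
\indent\textbf{Step 1:} \underline{$\cJ_N\subset\cD_N$}.\\
Let $R=R_\Gamma$, and let $\cK:=\bigoplus_nL^2(\rd\bz)$. By Fubini's theorem and the finiteness of the kinetic energy,
\begin{align*}
a(\bx)&:=\big(\sqrt{Np_n}\,\Psi_n(\bx,\up,\cdot)\big)_n,\\
b(\bx)&:=\big(\sqrt{Np_n}\,\Psi_n(\bx,\dn,\cdot)\big)_n
\end{align*}
belong to $H^1(\R^3,\cK)$. The field $R$ is their Gram matrix:
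\[
\rho^\up=|a|^2,\qquad\rho^\dn=|b|^2,\qquad\sigma=\langle b|a\rangle .
\]
The first line of (\ref{DN}) follows, and (c) gives $\sqrt{\rho^\up},\sqrt{\rho^\dn}\in H^1$. Next, the vector $a\wedge b:=(a\otimes b-b\otimes a)/\sqrt2$ of $\cK\otimes\cK$ satisfies
\[
|a\wedge b|^2=|a|^2|b|^2-|\langle b|a\rangle|^2=\delta^2 .
\]
Thus (a) applies to both $\langle b|a\rangle$ and $a\wedge b$. Together with (c) for $\delta=|a\wedge b|$, it yields
\[
|\nabla\sigma|,\ |\nabla\delta|\ \le\ |\nabla a||b|+|a||\nabla b|\ \le\ \sqrt\rho\,g,
\]
where $g:=(|\nabla a|^2+|\nabla b|^2)^{1/2}\in L^2$. This is the last line of (\ref{DN}). Finally, $\sqrt\rho\in L^2\cap L^6$ by the Sobolev embedding, so $\rho$ and $\sqrt\rho\,g$ are in $L^{3/2}$ by H\"older's inequality. Since $|\sigma|,\delta\le\rho$, we get $\sigma,\delta\in W^{1,3/2}$.

\medskip
\indent\textbf{Step 2:} \underline{$\cD_N\subset\cC_N$}.\\
Let $R\in\cD_N$. The first line of (\ref{DN}) gives $R\ge0$, $R\in L^1$ and $\int\rho=N$, so we only have to prove $\sqrt R\in H^1$. Set
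\[
M:=R+\delta\,\I\ge0,\qquad m:=\tr M=\rho+2\delta\ge\rho .
\]
The Cayley--Hamilton identity $R^2=\rho R-\delta^2\I$ gives $M^2=mR$, that is, $M=\sqrt m\,\sqrt R$. By dominated convergence,
\[
S_\varepsilon:=\frac{M}{\sqrt{m+\varepsilon}}=\sqrt{\frac{m}{m+\varepsilon}}\,\sqrt R\ \longrightarrow\ \sqrt R
\]
in $L^2$ as $\varepsilon\downarrow0$. By (\ref{DN}) and $\nabla\rho^\alpha=2\sqrt{\rho^\alpha}\,\nabla\sqrt{\rho^\alpha}$, we have $M\in W^{1,1}_{\rm loc}$ and $|\nabla M|\le\sqrt\rho\,h$ for some $h\in L^2$. We apply (b) on the cone of non-negative matrices. Since $|M|\le m$ and $|\nabla m|\le\sqrt2\,|\nabla M|$, we obtain
\[
|\nabla S_\varepsilon|\le\frac{|\nabla M|}{\sqrt{m+\varepsilon}}+\frac{|M|\,|\nabla m|}{2(m+\varepsilon)^{3/2}}\le\frac{2|\nabla M|}{\sqrt{m+\varepsilon}}\le2h .
\]
So $S_\varepsilon$ is bounded in $H^1$, and its limit $\sqrt R$ lies in $H^1$.

\medskip
\indent\textbf{Step 3:} \underline{$\cC_N\subset\cJ_N$}.\\
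Let $R\in\cC_N$, and let $u_1,u_2\in H^1(\R^3,\C^2)$ be the columns of $\sqrt R$. Then
\[
R=\sqrt R\,\big(\sqrt R\big)^*=u_1u_1^*+u_2u_2^*,
\]
and the weights $\|u_j\|_{L^2}^2/N$ add up to $1$. Normalizing the non-zero columns, we see that $R$ is a convex combination of at most two fields $Nuu^*$ with $u\in H^1(\R^3,\C^2)$ and $\|u\|_{L^2}=1$. As $R_\Gamma$ is linear in $\Gamma$, it suffices to represent such a field by a Slater determinant. Following \cite{Harriman,Lieb}, we set
\[
f(t):=\int_{\{x_1<t\}}|u|^2,\qquad \Phi_k(\bx):=e^{2\pi\ri kf(x_1)}u(\bx)
\]
for $1\le k\le N$. Since $|u|^2\in W^{1,1}(\R^3)$, its marginal $f'$ lies in $W^{1,1}(\R)$, and is therefore continuous and bounded. Hence $\Phi_k\in H^1$. The $\Phi_k$ are orthonormal, because
\[
\langle\Phi_k|\Phi_l\rangle=\int_\R e^{2\pi\ri(l-k)f}f'\,\rd t=\int_0^1e^{2\pi\ri(l-k)s}\,\rd s .
\]
Their Slater determinant is thus in $\cW_N$, and its spin density matrix is $\sum_k\Phi_k\Phi_k^*=Nuu^*$.
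\end{proof}

\begin{proof}[Proof of Corollary 1]
~\\
\indent The state built in Step 3 is a mixture of at most two Slater determinants. The eigenvalues of $S:=\sqrt R\in H^1$ are
\[
\sqrt{\rho^\pm}=\tfrac12\tr S\pm\tfrac1{\sqrt2}\big|S-\tfrac12(\tr S)\,\I\big|,
\]
and they lie in $H^1$ by (c).
\end{proof}

\textit{Acknowledgments}\\
\indent Theorem 1 and the statement on the eigenvalues are due to Gontier \cite{G13}. His proof already contains the splitting of $R$ used in Step 3 and, written entry by entry, the classical formula for a $2\times2$ square root used in Step 2. Step 1 extends the usual argument for the Hoffmann-Ostenhof inequality \cite{HO,Lieb} by means of Lagrange's identity. The phases in Step 3 are those of Harriman and Lieb \cite{Harriman,Lieb}.

\end{document}
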